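\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Theorem}[2]{\medskip\noindent{\bf #1.\ }{\it #2}\medskip}
\newcommand{\Proof}{\noindent{\bf Proof.\ }}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}

\title{\bf Regular magnetic black holes and monopoles of arbitrary mass\\
from nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regular static, spherically symmetric metrics are studied in general relativity coupled to nonlinear electrodynamics with a Lagrangian $L(F)$ that has the Maxwell limit. The electromagnetic field is not assumed to share any symmetry of the metric. Nontrivial solutions exist if and only if either $L$ has a critical point at some $F>0$, or $L$ has a finite limit and $FL_F\to0$ as $F\to\infty$. Their electric charge is zero, and this is proved with no symmetry assumption at all. The mass $m$ is in general not fixed by the magnetic charge $q$. For finitely many critical points, $m/|q|^{3/2}$ lies in an explicit interval, which is completely filled at small charges. There is a single smooth Lagrangian, equal to Maxwell's for weak fields, that has a solution with a smooth metric for every $m$ and every $q\ne0$. The field of this solution diverges at three static points instead of the usual one.
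\end{abstract}

\section{Introduction}

Nonlinear electrodynamics (NED) with a Lagrangian $L(F)$, $F=F_{\mu\nu}F^{\mu\nu}$, is the most widely used field source for black holes without curvature singularities. The basic result is due to Bronnikov \cite{B01}. He took the metric and the field to be static and spherically symmetric, and $L$ to have the Maxwell limit. He found that a regular center requires zero electric charge and a finite limit of $L$ at large $F$. The magnetic field then diverges at the center while the metric stays regular. This happens for just one mass at each value of the charge.

Later work has mostly added restrictions. The electric no-go theorem was extended to Lagrangians depending on both field invariants \cite{BJS22}, although some of these admit regular dyons \cite{TST,BJS25}. Regular centers suffer from a gradient instability \cite{DT,CL} and do not occur in causal theories \cite{RT}. The tuning of the mass is stressed in the review \cite{B22}. Bokuli\'c, Juri\'c and Smoli\'c \cite{BJS25} derived it for general two-invariant Lagrangians, for fields that inherit the symmetries of the metric.

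Inheritance is not automatic. The analysis of \cite{BGS} needs $L_F\equiv dL/dF\ne0$. Smoli\'c \cite{S18} showed that where $L_F=0$ there are stealth fields, which do not gravitate and can break the symmetry of the background. One of his examples uses a component $F_{r\theta}$ to adjust the value of $F$, a device that we borrow. We use the word ``stealth'' also when the energy-momentum tensor (EMT) is a cosmological term. A radial stealth branch was noticed in \cite{BJS25} and rejected, one reason being that it does not decay at infinity. Cores in a different phase of the field were proposed, by another mechanism, in \cite{BH}.

The aim of this paper is to solve Bronnikov's existence problem for an arbitrary field with point singularities. His two nonexistence theorems survive, the electric one even without symmetry of the metric. The condition on $L$ and the uniqueness of the mass do not. The new ingredient is an exact stealth layer that joins two spherical regions with {\it different\/} magnetic charges. The inner charge is then a free parameter, and it changes the mass. This happens already for the Lagrangian used as the example in \cite{B01}. For a suitable $L$, mass and charge become entirely independent.

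Throughout, $L\in C^1(\mathbb R)$, $L(0)=0$ and $L_F(0)=1$. Units and signs are those of \cite{B01}.

\section{Nonexistence theorems}

Let $\cF$ be the field 2-form. The action $(16\pi)^{-1}\int\sqrt{-g}\,[R-L(F)]\,d^4x$ leads to
\begin{gather}
 d\cF=0,\qquad d(L_F\,{*\cF})=0, \label{max}\\
 -G_\mu^\nu=T_\mu^\nu=-2L_FF_{\mu\alpha}F^{\nu\alpha}+\tfrac12\delta_\mu^\nu L. \label{ein}
\end{gather}
By a solution we mean a $C^2$ metric on a manifold $\cM$ together with a continuous $\cF$ on $\cM\setminus\Sigma$. The singular set $\Sigma$ is closed and has zero three-dimensional Hausdorff measure in local charts. On $\cM\setminus\Sigma$, Eq.~(\ref{ein}) holds pointwise and Eqs.~(\ref{max}) hold in the sense of distributions. In \cite{B01}, $\Sigma$ is the central worldline. The definition also allows other worldlines and the world sheets of rings.

In an orthonormal frame $F=2(B^2-E^2)$. The trace of the EMT and its traceless part $S_\mu^\nu$ satisfy
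\begin{equation}
 T_\mu^\mu=2(L-FL_F),\qquad S_0^0=L_F(E^2+B^2),\qquad
 S_\mu^\alpha S_\alpha^\nu\propto\delta_\mu^\nu . \label{alg}
\end{equation}
The last relation is Rainich's identity \cite{Rai}. It holds because $S$ is $L_F$ times the Maxwell EMT. The charges $q_{\rm e}$ and $q_{\rm m}$ inside a closed 2-surface are the fluxes of $L_F\,{*\cF}$ and $\cF$, divided by $4\pi$.

\Theorem{Theorem 1}{In any solution, with or without symmetries, $q_{\rm e}=0$ for every closed 2-surface in $\cM\setminus\Sigma$ that is a boundary in $\cM$. If $L$ has no critical points and is unbounded both above and below, then $q_{\rm m}=0$ as well.}

\Proof
Work in a compact neighborhood with a continuous orthonormal frame. The Ricci tensor is bounded there, so $|L_F|(E^2+B^2)\le C$ by (\ref{alg}). Where $E^2+B^2\ge1$, this bounds $|L_F|\sqrt{E^2+B^2}$. Elsewhere $|F|\le2$, so $L_F$ is bounded. Thus $L_F\,{*\cF}$ is bounded.

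A bounded form that is closed off $\Sigma$ is closed everywhere, by a standard removability argument \cite{HP}. Given a test 1-form, cover the part of $\Sigma$ in its support by finitely many balls of radii $\delta_i$ with $\sum\delta_i^3<\varepsilon$. Multiply the test form by a cutoff that vanishes on these balls and equals 1 outside the doubled balls. The gradient of the cutoff has $L^1$ norm $O(\varepsilon)$, so the error in the weak equation is $O(\varepsilon)$. Hence $L_F\,{*\cF}$ is closed on $\cM$. Stokes' theorem, applied after mollification, gives $q_{\rm e}=0$.

For the second statement, $|FL_F|\le2C$, so the trace in (\ref{alg}) shows that $L(F)$ is bounded. Now $L$ is a homeomorphism of $\mathbb R$. Therefore $F$ is bounded and $L_F$ is bounded away from zero. Then $\cF$ itself is bounded, and the same argument applies to it. \hfill$\square$

\medskip
A static, spherically symmetric metric can be written, in a form that is valid across horizons, as
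\begin{equation}
 ds^2=A(u)\,dv^2-2\,dv\,du-r^2(u)\,d\Omega^2 . \label{ds}
\end{equation}

\Theorem{Theorem 2}{In any solution with the metric (\ref{ds}), whatever the symmetry of $\cF$, one has $d^2r/du^2=0$. In particular, there is no wormhole throat.}

\Proof
For the metric (\ref{ds}), $S$ equals $-\sigma\cdot1$ on the spheres and $\sigma\cdot1+N$ on the $(v,u)$ plane. Here $\sigma$ is a function, and $N$ is the traceless part of $\pm(2r''/r)\,du\otimes du$, so that $N^2=(Ar''/r)^2\cdot1$. Rainich's identity extends to $\Sigma$ by continuity and gives $2\sigma N+N^2=0$. Taking the trace, we find $Ar''=0$, and then $\sigma N=0$.

If $r''\ne0$ on an interval, it follows that $A=\sigma=0$ there. But for $A\equiv0$ the $(v,u)$ block of the Ricci tensor is traceless, while the angular eigenvalues have modulus $1/r^2$. So $\sigma\ne0$, a contradiction. \hfill$\square$

\section{Regular magnetic solutions}

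By Theorem 2 we may put $u=r$ unless $r$ is constant. Write
\begin{equation}
 A=1-\frac{2M(r)}r,\qquad M'=\tfrac12\rho r^2 .
\end{equation}
The Einstein equations then read
\begin{equation}
 T_\mu^\nu=\diag(\rho,\ \rho,\ \rho+\tfrac12r\rho',\ \rho+\tfrac12r\rho'),
 \qquad S_\mu^\nu=-\tfrac14r\rho'\,\diag(1,1,-1,-1). \label{T}
\end{equation}
We call a solution with such a metric, $0\le r<\infty$, {\it regular\/} if:
\begin{description}
\item[(i)] $A(0)=1$, and the metric is $C^2$ at $r=0$ in the static Cartesian coordinates $(t,{\bf x})$, $|{\bf x}|=r$;
\item[(ii)] $\Sigma$ is a locally finite union of $C^1$ curves, on which $r$ is bounded;
\item[(iii)] $F\to0$ uniformly as $r\to\infty$.
\end{description}
The field may depend on all four coordinates. We put $m=M(\infty)$ and denote by $q$ the magnetic charge inside large spheres. The electric charge vanishes by Theorem 1.

Condition (i) is equivalent to
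\begin{equation}
 M\to0,\qquad \rho\to\rho_0\ \ \text{(finite)},\qquad r\rho'\to0\qquad\text{as }r\to0. \label{cen}
\end{equation}
Necessity holds because the Ricci tensor is continuous and, at the center, isotropic. For sufficiency put $\alpha=2M/r^3$, so that $ds^2=A\,dt^2-d{\bf x}^2-(\alpha/A)({\bf x}\cdot d{\bf x})^2$. Then $\alpha\to\rho_0/3$, $r\alpha'=\rho-3\alpha\to0$ and $r^2\alpha''=r\rho'-4r\alpha'\to0$. Hence $\alpha x^ix^j$ and $A$ are $C^2$.

Let $\cT$ be the set of positive critical points of $L$, with the point $\infty$ added if
\begin{equation}
 L\to L_\infty\ \ \text{(finite)}\quad\text{and}\quad FL_F\to0\qquad\text{as }F\to+\infty . \label{inf}
\end{equation}
Define
\begin{equation}
 \mu(F)=\frac1{12}\int_0^F L_F(f)\Bigl(\frac2f\Bigr)^{3/4}df , \label{mu}
\end{equation}
which is finite at all points of $\cT$.

\Theorem{Theorem 3}{(a) Nonflat regular solutions exist if and only if $\cT$ is not empty, and all of them have $q\ne0$. For each $F_*\in\cT$ and each $q\neq0$ there is one with a spherically symmetric field and $m=\mu(F_*)|q|^{3/2}$.

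(b) Let $L$ have finitely many positive critical points $F_1<\dots<F_n$, $n\ge0$. In any regular solution with $q\ne0$ the invariant $F$ depends only on $r$, and $\rho=L(F)/2$. There are numbers $|q|=Q_0\ge Q_1\ge\dots\ge Q_n\ge0$, with $Q_n=0$ unless $\infty\in\cT$, such that
\begin{equation}
 F=2Q_j^2/r^4\quad(r_{j+1}^+<r<r_j^-),\qquad F=F_j\quad(r_j^-\le r\le r_j^+). \label{prof}
\end{equation}
Here $(r_j^+)^4=2Q_{j-1}^2/F_j$ and $(r_j^-)^4=2Q_j^2/F_j$ for $1\le j\le n$, while $r_0^-=\infty$ and $r_{n+1}^+=0$. With $F_{n+1}=\infty$ and $Q_{n+1}=0$,
\begin{equation}
 m=\sum_{F_j\in\cT}\mu(F_j)\bigl(Q_{j-1}^{3/2}-Q_j^{3/2}\bigr). \label{mass}
\end{equation}
In particular,
\begin{equation}
 \min_{\cT}\mu\ \le\ m/|q|^{3/2}\ \le\ \max_{\cT}\mu . \label{hull}
\end{equation}}

\Proof
Let $I=\{r>0:\rho'\ne0\}$, and let $K$ consist of $0$ and all critical points of $L$. All statements about the field refer to points off $\Sigma$. If $r\notin I$, then $S=0$, so $F\in K$ by (\ref{alg}).

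{\it Step 1: the field for $r\in I$.} Here $S^2\ne0$. So $L_F\ne0$, the field is non-null, and its principal planes are the eigenplanes of $S$:
\begin{equation}
 \cF=E\,dv\wedge dr+r^2B\,\omega,\qquad \omega=\sin\theta\,d\theta\wedge d\phi . \label{rad}
\end{equation}
Take a coordinate box that avoids $\Sigma$. Equations (\ref{max}) say that $r^2B$ and $r^2L_FE$ do not depend on $(v,r)$, and that $E$ and $\eta=L_FB$ do not depend on the angles. By (\ref{T}), neither does $\sigma=L_F(E^2+B^2)\ne0$.

The continuous function $B$ solves $\eta(E^2+B^2)=\sigma B$. This equation has at most two roots, so $B$ is independent of the angles, and then so is $L_F$. Hence $r^2B$ and $r^2L_FE$ are locally constant. Curves do not disconnect a four-dimensional region, so both are constant over each component of $I$. The second constant is zero by Theorem 1, applied to a sphere that avoids $\Sigma$. Thus on each component of $I$
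\begin{equation}
 \cF=\pm Q\,\omega,\qquad F=2Q^2/r^4\notin K,\qquad \rho=\tfrac12L(F),\qquad \rho'=-2FL_F/r, \label{act}
\end{equation}
with a constant $Q>0$. If a component has an inner end at $r>0$, then $\rho'=0$ there, so $F$ reaches a critical point.

{\it Step 2: continuation inward.} Suppose that $F=F_*$ at $r=r_0>0$, where $F_*$ is an isolated point of $K$. We claim that, for some $\varepsilon>0$, either $F\equiv F_*$ for $r\in(r_0-\varepsilon,r_0)$, or this interval lies in $I$.

Take a short radial segment that ends at $r_0$ and avoids $\Sigma$. On it $F$ is close to $F_*$, so $F=F_*$ whenever $r\notin I$. By (\ref{act}), $F$ is strictly monotonic on each component of $I$. So no component has both ends on the segment. For small $\varepsilon$ the interval $(r_0-\varepsilon,r_0)$ therefore lies either inside $I$ or outside it. In the latter case $F$ is a continuous function with values in $K$ on a connected region, and $F\equiv F_*$. This proves the claim.

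{\it Step 3: necessity.} At large $r$ we have $L_F\ne0$. If $q=0$, then large $r$ are not in $I$ by (\ref{act}), so the field vanishes there. Apply Step 2 with $F_*=0$. The second alternative is impossible, since $2Q^2/r_0^4\ne0$. So $I$ is empty, $\rho\equiv0$, and the metric is flat.

If $q\ne0$, the field does not vanish identically on large spheres. So large $r$ belong to $I$, with $Q_0=|q|$. If $L$ has no positive critical point, then $I=(0,\infty)$, and (\ref{cen}) gives (\ref{inf}). This proves necessity in (a).

Under the assumption of (b) with $n\ge1$, $F$ grows inward until it reaches $F_1$ at $r_1^+$. It keeps this value on a maximal interval $[r_1^-,r_1^+]$, possibly of zero length. If $r_1^->0$, Step 2 gives a new component of $I$. Continuity of $F$ gives its charge, $Q_1=Q_0(r_1^-/r_1^+)^2\le Q_0$. Repeating this at most $n$ times yields (\ref{prof}). If $Q_n>0$, (\ref{cen}) again gives (\ref{inf}). Integration by parts gives
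\[
 m=\frac12\int_0^\infty\rho\,r^2dr=-\frac16\int_0^\infty\rho'r^3dr
  =\sum_{Q_j>0}Q_j^{3/2}\,[\mu(F_{j+1})-\mu(F_j)],\qquad F_0=0 .
\]
This is (\ref{mass}). The weights in (\ref{mass}) are nonnegative and add up to $|q|^{3/2}$, which proves (\ref{hull}).

{\it Step 4: sufficiency.} For $F_*=\infty$ take $\cF=q\omega$, as in \cite{B01}. For finite $F_*=2B_*^2$ take (\ref{rad}) with $B=q/r^2$ and
\begin{equation}
 E=0\quad(r^2\ge|q|/B_*),\qquad E=\sqrt{q^2/r^4-B_*^2}\quad(r^2\le|q|/B_*). \label{core}
\end{equation}
This field is continuous and closed. In the core $F=F_*$, $L_F=0$ and $T_\mu^\nu=\frac12L(F_*)\delta_\mu^\nu$. The form $L_F\,{*\cF}$ is everywhere a continuous function of $r$ times $dv\wedge dr$, so it is closed. The density $\rho=L(F)/2$ is $C^1$ because $L_F(F_*)=0$. In both cases $M=\frac12\int_0^r\rho\,r^2dr$ satisfies (\ref{T}) and (\ref{cen}), and the mass is computed as above. \hfill$\square$

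\medskip
Two special cases of (b) show where the assumptions of earlier work enter. First, if $\cF$ is $C^1$ off $\Sigma$, then $F(r)$ has no corners, so all $Q_j=|q|$. We recover the solution of \cite{B01}, now without assuming that the field is symmetric. Second, if $\Sigma$ is only the center, flux conservation forces each $Q_j$ to be $|q|$ or $0$. The mass then takes finitely many values. So a continuous range of masses requires further singular points of the field.

\section{Stealth layers and solutions with a free mass}

It remains to realize the intermediate values $0<Q_j<Q_{j-1}$. No spherically symmetric field can do this. Just outside $r_j^-$ a radial field of charge $Q_j$ is too weak to keep $F=F_j$, and the flux has to change as well. The following lemma overcomes both difficulties.

\Theorem{Lemma}{Let $A$ be smooth and positive on $[r_0,r_1]$. Let $B_*>0$, $Q=B_*r_0^2$ and $q>B_*r_1^2$. Remove the two poles of the sphere $r=r_0$ from the shell $r_0\le r\le r_1$. On the rest there is a static, axially symmetric, continuous closed form $\cF$, smooth for $r_0<r<r_1$, such that $F\equiv2B_*^2$ and
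\[
 \cF=Q\,\omega\ \ \text{at }r=r_0,\qquad
 \cF=q\,\omega+\sqrt{q^2/r^4-B_*^2}\;dt\wedge dr\ \ \text{at }r=r_1 .
\]
At distance $s$ from either removed pole, $\cF=O(s^{-2})$.}

\Proof
Define $z\in[0,Z]$ by $dz=dr/(r\sqrt A)$, so that $ds^2=A\,dt^2-r^2(dz^2+d\Omega^2)$. Put
\[
 x=\cos\theta,\qquad y=\sin\theta,\qquad P=B_*r^2,\qquad \nu=r/\sqrt A,\qquad c=q-Q .
\]
Then $P(0)=Q$, and $Q<P<q$ for $z>0$. For any functions $\Psi,\chi,w$ of $(z,\theta)$ the form
\begin{equation}
 \cF=d\Psi\wedge d\phi+d\chi\wedge dt+w\,dz\wedge d\theta
\end{equation}
is closed. It has $F=2B_*^2$ exactly when $w^2=W$, where
\begin{equation}
 W=P^2+\nu^2(\chi_z^2+\chi_\theta^2)-(\Psi_z^2+\Psi_\theta^2)/y^2 . \label{W}
\end{equation}
We will choose $\Psi$ and $\chi$ so that $W\ge0$, with equality on the axis and on both boundary spheres, and then put $w=\sqrt W$.

{\it The flux function.} Let $U(\tau)=\exp[-2\tau/(1-\tau)]$ for $0\le\tau<1$, and $U=0$ for $\tau\ge1$. This function is smooth and convex, so $p=-U'$ satisfies $0\le p\le p(0)=2$. Choose a smooth $k(z)$, $z>0$, with $k=z^{-2}$ for small $z$, $k'<0$ on $(0,Z)$, and $k=0$ for $z\ge Z$. Set
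\begin{equation}
 \tau=k(z)y^2,\qquad \Psi=-x\,[Q+cU(\tau)] .
\end{equation}
The extra flux leaves the poles inside two cones, which widen until they cover the sphere. Differentiation gives
\[
 \Psi_\theta/y=Q+cU+2ckx^2p,\qquad \Psi_z/y=ck'xyp .
\]
Therefore
\begin{equation}
 (\Psi_z^2+\Psi_\theta^2)/y^2\le(q+4ck)^2+4c^2k'^2y^2, \label{est}
\end{equation}
with equality on the axis.

{\it The electric potential.} Let $Y(\tau)$ be smooth, equal to 1 for $\tau\le1$ and to 0 for $\tau\ge2$. Set
\begin{equation}
 h_0=\sqrt{(q+4ck)^2-P^2}>0,\qquad h_1=\frac{4c^2k'^2}{h_0},\qquad
 \chi=Y(\tau)\int_z^Z\frac{h_0+h_1y^2}{\nu}\,dz' ,
\end{equation}
where the integral is taken at fixed $\theta$.

{\it The sign of $W$.} Where $\tau\le1$,
\[
 \nu^2\chi_z^2=(h_0+h_1y^2)^2\ge(q+4ck)^2-P^2+8c^2k'^2y^2 .
\]
With (\ref{est}) this gives $W\ge4c^2k'^2y^2$. On the axis $\chi_\theta=0$ and both estimates are equalities, so $W=0$. Where $\tau\ge1$, we have $\Psi=-Qx$ and $W\ge P^2-Q^2>0$. Since $W$ is smooth in $(z,x)$ and vanishes at $x=\pm1$, the ratio $W/y^2$ is smooth, and it is positive for $0<z<Z$. Hence $w\,dz\wedge d\theta=-\sqrt{W/y^2}\,dz\wedge dx$ is smooth there, also on the axis. So is $d\chi\wedge dt$. So is $d\Psi\wedge d\phi$, because $\Psi$ is smooth in $(z,x)$ and constant on each half of the axis.

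{\it Boundary values.} At $z=Z$ we have $k=k'=0$. Thus $\Psi=-qx$, $\Psi_z=\chi_\theta=0$, $\nu\chi_z=-\sqrt{q^2-P^2}$ and $W=0$. This is the required field at $r_1$. Near any point of $z=0$ other than a pole, $\tau>2$. There $\Psi=-Qx$, $\chi=0$ and $W=P^2-Q^2\to0$, which gives the required field at $r_0$.

Near a pole the field is bounded outside the cone $y\le\sqrt2\,z$. Inside the cone $z$ is comparable to $s$. There $h_0=O(z^{-2})$, $h_1=O(z^{-4})$, the integral in $\chi$ is $O(z^{-1})$, and $dY=O(z^{-1})$. So $d\chi$, $d\Psi/y$ and $w$ are all $O(s^{-2})$. \hfill$\square$

\medskip
Each removed pole is a magnetic point charge $(q-Q)/2$ at rest. The invariant $F$ and the EMT are constant as it is approached from within the shell.

\Theorem{Theorem 4}{Let $F_*=2B_*^2<F_{**}$ be two points of $\cT$, where $L$ may have any number of critical points. Put
\begin{equation}
 \Delta=\mu(F_{**})-\mu(F_*),\qquad \kappa=\frac{L(F_*)}{6B_*}+2\sqrt{B_*}\,\Delta . \label{kap}
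\end{equation}
Whenever $0<Q<|q|$ and $\kappa Q<1$, there is a regular solution with charge $q$ and mass
\begin{equation}
 m=\mu(F_*)\,|q|^{3/2}+\Delta\,Q^{3/2}. \label{free}
\end{equation}
Its field is singular only on three static timelike worldlines, where it is $O(s^{-2})$. If $F_{**}<\infty$ and $L$ is $C^\infty$ and constant near $F_*$ and near $F_{**}$, then the metric is $C^\infty$ everywhere, and the field can be chosen $C^\infty$ off these worldlines.}

\Proof
We may assume $q>0$. Put $r_+^2=q/B_*$ and $r_-^2=Q/B_*$, and prescribe
\[
 F(r)=\begin{cases}2q^2/r^4,& r\ge r_+,\\ F_*,& r_-\le r\le r_+,\\
 \min(2Q^2/r^4,\,F_{**}),& r\le r_- .\end{cases}
\]
The density $\rho=L(F)/2$ is $C^1$. With $M=\frac12\int_0^r\rho\,r^2dr$ it defines a metric obeying (\ref{cen}). Integration by parts gives (\ref{free}), and also
\begin{equation}
 A=1-\frac{2\Delta\,Q^{3/2}}{r}-\frac{L(F_*)}6\,r^2\qquad(r_-\le r\le r_+). \label{layer}
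\end{equation}
In particular, $A(r_-)=1-\kappa Q>0$. Choose $r_1\in(r_-,r_+)$ with $A>0$ on $[r_-,r_1]$.

For $r\ge r_1$ use the field (\ref{rad}), (\ref{core}). On $[r_-,r_1]$ use the Lemma. For $r\le r_-$ use the field of Step 4 above, with $Q$ and $F_{**}$ in place of $q$ and $F_*$. The pieces are closed and match continuously, so $d\cF=0$ off the center and the two poles. The invariant is the prescribed $F(r)$. In the layer $L_F=0$ and $T_\mu^\nu=\frac12L(F_*)\delta_\mu^\nu$. So the remaining equations hold as in Step 4.

Now let $L$ satisfy the additional assumptions. Then $\rho$ is constant near the junctions and near the center, so the metric is smooth. Take a smooth function $\varphi$ with $\varphi(X)=0$ for $X\le\delta$, $\varphi(X)=\sqrt X$ for $X\ge2\delta$, and $0\le\varphi(X)\le\sqrt X$ in between. Replace the square root by $\varphi$ in $w=\sqrt W$ and in both uses of (\ref{core}).

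For small $\delta$, $E$ is unchanged near $r_1$, and the form stays closed. Since $|\varphi^2(X)-X|\le2\delta$ for $X\ge0$, the invariant changes by $O(\delta)$ uniformly. So it stays in the intervals where $L$ is constant, and neither the EMT nor $L_F\,{*\cF}$ changes. Now $E$ vanishes near the two spheres where (\ref{core}) changes form. Also $w$ vanishes near the axis and near both boundaries of the shell, away from the poles. Finally, $\Psi$ and $\chi$ continue smoothly across these boundaries, because $k$ is flat at $z=Z$ and $\tau>2$ near $z=0$. So the field is smooth. \hfill$\square$

\medskip
Theorems 3 and 4 together decide when the mass is tied to the charge.

\Theorem{Corollary}{Let $\cT$ be finite and nonempty. If $\cT$ has one point, the mass of a regular solution is determined by $q$. If $\cT$ has two or more points, then for every $q\ne0$ the set of masses contains an interval, and the pairs $(m,q)$ cover an open subset of the plane. For all sufficiently small $|q|$ the set of masses is exactly the interval (\ref{hull}).}

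\Proof
The first statement is (\ref{hull}). Between neighboring points of $\cT$ the derivative $L_F$ has a fixed sign, so $\Delta\ne0$ for such a pair. The condition $\kappa Q<1$ holds for small $Q$, and (\ref{free}) gives the second statement. For the last one, use the pair at which $\mu$ takes its extreme values on $\cT$. If $\kappa|q|\le1$, Theorem 4 gives the interior of (\ref{hull}), and Theorem 3(a) gives its ends. \hfill$\square$

\section{Examples}

{\bf A Lagrangian without a finite limit.} For $L=F-\lambda F^2$, $\lambda>0$, we have $\cT=\{1/(2\lambda)\}$. There is exactly one regular metric for each $q\ne0$. It has a de Sitter core for $r^4\le4\lambda q^2$, and
\[
 m=\tfrac{4\sqrt2}{15}\,\lambda^{-1/4}|q|^{3/2}.
\]
The branch (\ref{core}) arises naturally here. For a radial dyon with $q_{\rm e}>0$, the Gauss law $E(1-4\lambda B^2+4\lambda E^2)=q_{\rm e}/r^2$ has a unique positive root $E$. As $q_{\rm e}\to0$ at fixed $r$, this root tends to (\ref{core}).

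\medskip\noindent
{\bf Bronnikov's example.} Consider the Lagrangian of \cite{B01}, which was adapted from \cite{ABG}:
\[
 L=F/\cosh^2\xi,\qquad \xi=a|F/2|^{1/4}.
\]
Here $\cT=\{F_*,\infty\}$, where $\xi_*\tanh\xi_*=2$, so $\xi_*\approx2.0653$. Equations (\ref{mu}) and (\ref{kap}) give
\[
 \mu(\infty)=\frac1{2a},\qquad \mu(F_*)=\frac{\xi_*^2+2}{6a\xi_*}\approx\frac{1.011}{2a},\qquad
 \frac1\kappa=\frac{a^2}{\xi_*-2}\approx15.3\,a^2 .
\]
For $|q|\le1/\kappa$ the masses fill the whole interval (\ref{hull}). The known solution is its lower end.

For $r\ge r_+$ we have $A\le1-(|q|/a^2)\,\xi(1-\tanh\xi)$. At $\xi=0.64$ this is negative if $|q|\ge3.6\,a^2$. For such charges all these solutions are black holes.

If $\Sigma$ is required to consist of finitely many static timelike worldlines, the set of masses can be given for every charge. It is (\ref{free}) with
\[
 Q=|q|\qquad\text{or}\qquad 0\le Q<\min(|q|,\,1/\kappa).
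\]
These values occur by Theorems 3(a) and 4. Conversely, let $0<Q<|q|$. The flux changes across the layer, so the closed layer contains a worldline of $\Sigma$, and $A>0$ there. The function (\ref{layer}) is decreasing, since $\Delta<0<L(F_*)$. Hence $1-\kappa Q=A(r_-)>0$.

In this example $L_F<0$ near the center, but a free mass does not require that. For $L_F=(1-F)^2/(1+F^2)^2$ we have $\cT=\{1,\infty\}$, so the Corollary applies. All the solutions then obey the weak energy condition.

\medskip\noindent
{\bf One theory for all masses and charges.} Let $C$ be a smooth odd function on $[-1,1]$, with $0\le C\le1$ on $[0,1]$, $C=0$ near $0$ and $C=1$ near $1$. In suitable units put
\begin{equation}
 L(F)=F\,C(\cos\vartheta),\qquad \vartheta=\tfrac12\ln(1+F^2). \label{univ}
\end{equation}
This Lagrangian is smooth, and $L=F$ on some interval $|F|\le F_{\rm M}$.

\Theorem{Theorem 5}{For every real $m$ and every $q\ne0$, the theory (\ref{univ}) has a regular solution with mass $m$ and magnetic charge $q$. Its metric is $C^\infty$, and its field is $C^\infty$ off three static timelike worldlines. It is a black hole if $m>|q|$. If also $m^2\ge2/F_{\rm M}$, it coincides with the Reissner-Nordstr\"om solution everywhere outside the event horizon.}

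\Proof
Define $F_j>0$ by $\vartheta=(j-\frac12)\pi$, $j\ge1$. Then $L\equiv0$ near each $F_j$. Integration by parts in (\ref{mu}) gives
\[
 \mu(F_j)=\frac{2^{3/4}}{16}\int_0^{F_j}C(\cos\vartheta)\,F^{-3/4}dF .
\]
At large $F$ we have $F^{-3/4}dF=e^{\vartheta/4}[1+o(1)]\,d\vartheta$. Hence
\[
 \mu(F_{j+1})-\mu(F_j)=(-1)^j\,b\,e^{j\pi/4}[1+o(1)]
\]
with a constant $b>0$. Summing, $\mu(F_{j+1})$ has the same asymptotic form with $b/(1+e^{-\pi/4})$ in place of $b$. So the values $\mu(F_j)$ tend alternately to $+\infty$ and $-\infty$.

Choose $j<l$ with $\mu(F_l)<m/|q|^{3/2}<\mu(F_j)$, and take $F_*=F_j$, $F_{**}=F_l$. Equation (\ref{free}) then has a solution $Q\in(0,|q|)$. Since $L(F_*)=0$ and $\Delta<0$, we have $\kappa<0$. Thus Theorem 4 applies in its smooth form.

In this solution $\rho\le q^2/r^4$, so $A\le1-2m/r+q^2/r^2$. The right side takes negative values if $m>|q|$. The solution is exactly Reissner-Nordstr\"om where $2q^2/r^4\le F_{\rm M}$. If $m>|q|$ and $m^2\ge2/F_{\rm M}$, this includes all $r\ge m$, and hence the horizon and its exterior. \hfill$\square$

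\medskip
The same proof works for the real-analytic Lagrangian $L=F\cos^3\vartheta$. It gives a regular solution for every $m$ and every $q\ne0$, with a $C^2$ metric and a field that is continuous off the three worldlines.

\section{Concluding remarks}

The absence of electric charge follows from regularity of the metric alone. The finite limit of $L$ is only one of two ways to obtain a regular center, the other being a critical point. The mass-charge relation depends on the symmetry assumed for the field. In the theory (\ref{univ}) it disappears entirely: every sufficiently massive subextremal magnetic Reissner-Nordstr\"om black hole can be given a regular interior without changing its exterior.

These are existence results, and no stability is claimed. Where $L_F=0$ the field equations degenerate and do not determine the evolution of the field. The theories considered are not causal in the sense of \cite{RT}, so the no-go theorem of that paper is unaffected. The solutions of Theorem 5 also contain shells of negative energy density.

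Two questions remain open. For general $L$ and large $|q|$ we have not determined which part of the interval (\ref{hull}) is attained, because the Lemma needs a static region. It would also be of interest to know whether the mass can be free when $L$ has no critical points. By Theorem 3, the metric could not then be both static and spherically symmetric.

\end{document}
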